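\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}{Claim}
\newtheorem*{inclination}{Inclination Lemma}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\numberwithin{equation}{section}

\begin{document}

\title[Historic behavior without blenders or horseshoes]{Historic behavior in homoclinic classes without blenders or horseshoes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof that, in a homoclinic class containing saddles of different indices, the points with historic behavior form a residual set. The only result of hyperbolic dynamics it uses is the Inclination Lemma, applied once, to the graph of an iterate of the diffeomorphism.
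\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is to simplify the proof of a theorem of Barrientos, Kiriki, Nakano, Raibekas and Soma \cite{BKNRS20} on divergent time averages in homoclinic classes. We first recall the terminology. Let $f$ be a $C^1$-diffeomorphism of a closed manifold $M$ of dimension $d$. For a continuous function $\varphi:M\to\mathbb{R}$ and $x\in M$, put
\[
A_n(x)=\frac1n\sum_{i=0}^{n-1}\varphi(f^i(x)).
\]
The orbit of $x$ has \emph{historic behavior} if this sequence diverges for some $\varphi$; the name goes back to Ruelle \cite{R01}.

By Birkhoff's ergodic theorem, no invariant probability measure sees such orbits. They can nevertheless be typical in the sense of Baire. Takens \cite{T08} showed this for uniformly hyperbolic systems by means of Markov partitions, a tool which is not available in a general homoclinic class.

Let $P$ be a hyperbolic periodic saddle with orbit $O(P)$, and write $W^s$ and $W^u$ for the stable and unstable manifolds of this orbit. The \emph{index} of $P$ is $\dim W^s$. A \emph{transverse homoclinic point} is a point where $W^s$ and $W^u$ meet transversally, and the \emph{homoclinic class} $H(P)$ is the closure of the set of these points. Following \cite{BKNRS20}, we say that $H(P)$ has \emph{residual historic behavior} if, for a single continuous $\varphi$, the sequence $A_n(x)$ diverges for all $x$ in a residual subset of $H(P)$.

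\begin{mainthm}\label{thm-main}
For every $C^1$-diffeomorphism of $M$, each homoclinic class which contains saddles of different indices has residual historic behavior.
\end{mainthm}

The main theorem of \cite{BKNRS20} is this statement for $C^1$-generic diffeomorphisms in dimension $d\geq3$. Its proof depends on the generic existence of blenders in such classes \cite{BD12}. Carvalho and Varandas \cite[Cor.~6]{CV21} later proved it for every non-trivial homoclinic class of every diffeomorphism, and they point out that the proof of \cite[Prop.~9.1]{ABC11} can be adapted to the same end. Thus only the proof is offered here as new.

The simplest earlier proof that we know is the one in \cite[Sec.~9]{CV21}. It has three steps. The Birkhoff--Smale homoclinic theorem provides a second periodic orbit which is hyperbolic and homoclinically related to $P$. The Inclination Lemma shows that the stable manifold of this orbit meets $H(P)$ in a dense set. A Baire argument then makes the averages oscillate between the two orbits. The main dynamical work lies in the first step, which is quoted.

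Our proof needs no second periodic orbit, and so it needs neither the Birkhoff--Smale theorem nor homoclinic relations. The transverse homoclinic points of $P$ supply the large averages as well as the small ones. To see this one has to know that discs near a homoclinic point come back in a \emph{fixed} time. We obtain that from the ordinary Inclination Lemma, applied in $M\times M$ to the graph of an iterate of $f$. Moreover, we use this lemma only in its most basic case, that of a submanifold through the fixed point itself, which is the case behind the graph transform construction of the unstable manifold. The rest is calculus.

Several ideas are borrowed. The scheme of Section~\ref{S3} is that of \cite[Thm.~3.1]{BKNRS20}, with a neighborhood of a homoclinic point in place of the blender. There it rests on the invariant families of discs of \cite{BBD16}. The conclusion of Lemma~\ref{lem-return} is classical (compare \cite[Prop.~6.2.23]{KH95}), and \eqref{eq:cross} is the cross form of Shilnikov \cite{S67}. The convergence of the graphs of the iterates to the product of the stable and unstable manifolds appears in the work of McGehee and Sander \cite{MS96}. For gradient flows it appears in that of Harvey and Lawson \cite[Sec.~3]{HL01}, who also use the product of the backward and forward dynamics.

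The note is arranged as follows. Section~\ref{S2} introduces boxes and proves the lemma on returns. Section~\ref{S3} derives historic behavior from it (Theorem~\ref{thm-main-2}), and Theorem~\ref{thm-main} is deduced in Section~\ref{S4}.

\section{Boxes}\label{S2}

Let $I^u$ and $I^s$ be the open unit balls of the Euclidean spaces of dimensions $\dim W^u$ and $\dim W^s$. Products carry the maximum norm, and $\|h\|_1=\max\{\sup|h|,\sup\|Dh\|\}$.

\begin{definition}[Box]
Consider a $C^1$-chart of $M$ with image $2I^u\times 2I^s$ whose \emph{horizontal axis} $2I^u\times\{0\}$ is a disc in $W^u$ and whose \emph{vertical axis} $\{0\}\times 2I^s$ is a disc in $W^s$. The set $B\subset M$ identified with $I^u\times I^s$ by such a chart is called a \emph{box}. A \emph{horizontal disc} of $B$ is the graph of a $C^1$-map $h:I^u\to I^s$ with $\|h\|_1\leq 1/2$.
\end{definition}

By the inverse function theorem, every neighborhood of a transverse homoclinic point contains a box. Every horizontal disc meets $W^s$ transversally, at the point $(0,h(0))$.

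We quote one result, due to Palis \cite[Lem.~1.1]{P69}; see also \cite[Sec.~5.7]{BS02}.

\begin{inclination}
Let $Z$ be a hyperbolic fixed point of a $C^1$-diffeomorphism $F$, and let $G$ be a $C^1$-submanifold of dimension $\dim W^u(Z)$ having a point of transverse intersection with $W^s(Z)$. Then, for every relatively compact open subset $K$ of the manifold $W^u(Z)$, there are embeddings $K\to F^n(G)$ which converge to the inclusion of $K$ in the uniform $C^1$-topology as $n\to\infty$.
\end{inclination}

\begin{lem}\label{lem-return}
For any two boxes $B$ and $B'$, possibly equal, there is $m\geq1$ such that the image under $f^m$ of every horizontal disc of $B$ contains a horizontal disc of $B'$.
\end{lem}

\begin{proof}
The vertical axis of $B$ lies in $W^s(P_1)$ and the horizontal axis of $B'$ lies in $W^u(P_2)$, for some points $P_1$ and $P_2=f^\ell(P_1)$ of $O(P)$, with $\ell\geq0$. Let $p$ be the period of $P$. The diffeomorphism
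\[
F=f^{-p}\times f^{p}\quad\text{of } M\times M
\]
has the hyperbolic fixed point $(P_1,P_2)$. Its unstable manifold is $W^s(P_1)\times W^u(P_2)$, of dimension $d$, and its stable space is $E^u(P_1)\times E^s(P_2)$. The graph of $f^\ell$ passes through $(P_1,P_2)$ and is transverse to this space, because $Df^\ell$ maps $E^u(P_1)$ to $E^u(P_2)$. Its image under $F^n$ is the graph of $f^{\ell+2pn}$.

Use the coordinates $(\xi,\eta)$ of $B$ and $(\xi',\eta')$ of $B'$. By the Inclination Lemma, these graphs contain pieces converging in the $C^1$-topology to $K=\{\xi=0,\ \eta'=0,\ |\eta|,|\xi'|<3/2\}$. Hence, for $m=\ell+2pn$ with $n$ large, the graph of $f^m$ contains a piece of the form $\xi=\alpha(\eta,\xi')$, $\eta'=\beta(\eta,\xi')$, where $\alpha$ and $\beta$ are $C^1$-maps on $I^s\times I^u$ with $\|\alpha\|_1,\|\beta\|_1\leq1/2$. That is,
\begin{equation}\label{eq:cross}
f^m\bigl(\alpha(\eta,\xi'),\eta\bigr)=\bigl(\xi',\beta(\eta,\xi')\bigr)
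\qquad\text{for all }(\eta,\xi')\in I^s\times I^u.
\end{equation}

Now let $D$ be a horizontal disc of $B$, the graph of $h$. For each $\xi'\in I^u$, the map $\eta\mapsto h(\alpha(\eta,\xi'))$ is a $\frac14$-contraction of the closed ball $\{|\eta|\leq1/2\}$. Its fixed point $\sigma(\xi')$ is a $C^1$-function of $\xi'$ by the implicit function theorem. Differentiating the fixed point equation gives $\|D\sigma\|\leq\frac14\max\{\|D\sigma\|,1\}$, so $\|D\sigma\|\leq1$. Therefore $\tilde h(\xi')=\beta(\sigma(\xi'),\xi')$ satisfies $\|\tilde h\|_1\leq1/2$. For $\eta=\sigma(\xi')$ the point $(\alpha(\eta,\xi'),\eta)$ belongs to $D$, so \eqref{eq:cross} shows that $f^m(D)$ contains the graph of $\tilde h$.
\end{proof}

\section{Historic behavior in a homoclinic class with a box}\label{S3}

\begin{thm}\label{thm-main-2}
Let $P$ be a hyperbolic periodic saddle of a $C^1$-diffeomorphism $f$ of $M$. Let $\varphi\geq0$ be a continuous function which vanishes on $O(P)$ but not on all of $H(P)$. Then $A_n(x)$ diverges for every $x$ in a residual subset of $H(P)$.
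\end{thm}

\begin{proof}
The function $\varphi$ is positive at some transverse homoclinic point. After multiplying it by a constant, we may assume that $\varphi\geq1$ on a box $B$. Let $m$ be given by Lemma~\ref{lem-return} for $B'=B$. For $N\geq1$, consider the open subset
\[
R_N=\Bigl\{x\in H(P): A_{n_1}(x)-A_{n_2}(x)>\frac1{2m}\ \text{ for some } n_1,n_2\geq N\Bigr\}
\]
of $H(P)$. The sequence $A_n(x)$ is not Cauchy when $x\in\bigcap_N R_N$, so the theorem follows from the next claim.

\begin{claim}\label{claim}
Each $R_N$ is dense in $H(P)$.
\end{claim}

Let $U\subset M$ be an open set meeting $H(P)$. It contains a transverse homoclinic point, and hence a box. The disc $V=I^u\times\{0\}$ of that box is horizontal and lies in $W^u$. By Lemma~\ref{lem-return} and the choice of $m$, there are $k\geq1$ and horizontal discs $D_0,D_1,\dots$ of $B$ such that
\[
D_0\subset f^k(V)\qquad\text{and}\qquad D_{i+1}\subset f^m(D_i)\quad\text{for all } i\geq0.
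\]
Put $j=k+N$ and $n_1=k+jm$, so that $N\leq n_1<2jm$. The disc $D_j\subset f^{n_1}(V)$ is a piece of $W^u$ and meets $W^s$ transversally at a point $Y$. Thus $x=f^{-n_1}(Y)\in V$ is a transverse homoclinic point, and $x\in U\cap H(P)$.

Since $f^{k+im}(x)\in D_i\subset B$ for $0\leq i<j$, we have
\[
A_{n_1}(x)\geq\frac{j}{n_1}>\frac1{2m}.
\]
On the other hand, $A_n(x)\to0$ as $n\to\infty$, because $x\in W^s$ and $\varphi$ vanishes on $O(P)$. Taking $n_2$ large, we get $x\in U\cap R_N$. This proves Claim~\ref{claim} and the theorem.
\end{proof}

\section{Non-hyperbolic homoclinic classes}\label{S4}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
If $H(P)$ contains saddles of different indices, then one of them lies outside $O(P)$. Hence Theorem~\ref{thm-main-2} applies to $\varphi(x)=\operatorname{dist}(x,O(P))$.
\end{proof}

\end{document}
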